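\documentclass[12pt]{article}

\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ces}[1]{\la\la |X|^2\ra\ra_{T,#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{ass}{Assumptions}[section]

\begin{document}

\title{Vanishing diffusion exponents from Stone's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
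\maketitle

\begin{abstract}
Barbaroux, Fischer and M\"uller proved that the diffusion exponents of a
random operator $H$ on $\ell^2(\bbZ^d)$ or $L^2(\bbR^d)$ vanish in an
energy interval $I$ where a variable-energy multi-scale estimate holds.
We give a one-page proof of their theorem. Its only tools are the
spectral theorem and the Fourier transform of the Poisson kernel. It
uses two of their five structural assumptions and yields the stronger
bound
\[
 \bbE\Big(\sup_{|t|\le T}\big\|\,|X|\,\e^{-\ii tH}f(H)\vp\big\|^2\Big)
 \le C(\log T)^{2\alpha/\nu}.
\]
Here $f$ is smooth and supported in $I$, $\vp$ is any compactly
supported vector, and $\alpha,\nu$ are parameters of the multi-scale
estimate. The same lemma gives their theorem on dynamical localization
on the lattice and a corrected form of their fixed-energy theorem.
\end{abstract}

\noindent Key-Words: Random Schr\"odinger operators, multi-scale
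analysis, diffusion exponents, Stone's formula, Poisson kernel.

\section{Introduction}

Anderson predicted in 1958 that disorder can stop a wave packet from
spreading \cite{An}. The multi-scale analysis of Fr\"ohlich and Spencer
\cite{FS}, and its variable-energy form due to von Dreifus and Klein
\cite{DK}, approach this prediction through decay estimates for
resolvents. Such estimates lead to pure-point spectrum, but pure-point
spectrum is compatible with almost ballistic motion \cite{RJLS}. A
separate argument is therefore needed to reach the dynamics.

Barbaroux, Fischer and M\"uller \cite{BFM} gave one in an abstract
setting. Their main result, \cite[Theorem~2.1]{BFM}, says that a
variable-energy estimate on an interval $I$ forces
\[
 \bbE\Big(\frac1T\int_0^T\big\|\,|X|\,\e^{-\ii tH}f(H)\vp\big\|^2dt\Big)
\]
to grow more slowly than every positive power of $T$. Their proof has
three parts. The first is a domain-invariance theorem with a ballistic
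bound. The second passes to resolvents and removes $f(H)$ by a series of
commutator estimates. The third inserts the multi-scale estimate. The
first two parts account for most of the length and for three of the five
structural assumptions.

For Schr\"odinger operators, arguments based on eigenfunctions show
more, namely that the moments stay bounded. Germinet and De Bi\`evre
\cite{GD} proved this almost surely, and Damanik and Stollmann \cite{DS}
in expectation, by studying centres of localization. The shortest
derivations known to us are that of Germinet and Klein \cite{GK1} (see
also \cite{Kl}) and its finite-volume version by Chulaevsky \cite{Ch}.
The former rests on a generalized eigenfunction expansion, trace
estimates and an eigenfunction decay inequality. The latter needs
finite-volume operators with discrete spectrum, the decay inequality for
their eigenfunctions, and an infinite-volume limit. Neither applies
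under the hypotheses of \cite{BFM} alone, since these allow absolutely
continuous spectrum in $I$ (Example~2).

The proof given here needs neither commutators nor eigenfunctions. We
write Stone's formula for $\e^{-\ii tH}f(H)$ and keep the imaginary part
$\eps$ of the energy positive. For $|t|\le T$ the error is $O(\eps T)$
in operator norm, whatever the self-adjoint operator $H$ may be. The
formula involves only energies in $I$. At these energies the multi-scale
estimate bounds the resolvent between two distant cubes by
$\delta/\eps$, with $\delta$ very small. The propagator between the
cubes is thus at most
\[
 C(\eps T+\delta/\eps)=2C\sqrt{T\delta}
 \qquad\text{for }\ \eps=\sqrt{\delta/T},
\]
and it remains to sum over the cubes.

Several ingredients come from earlier work. Stone's formula is
classical. The two-line resolvent bound \eqref{res} and the summation
over shells, starting at a time-dependent scale, follow
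\cite[Lemma~4.3]{BFM}; both are proved in full below. Treating the
innermost region by conservation of the norm is standard, see
\cite{SS,Li}. The closest idea is due to Damanik and Tcheremchantsev
\cite{DT}, who avoided time averages by writing $\e^{-\ii tH}$ as a
contour integral of the resolvent. Their contour surrounds the whole
spectrum of a bounded operator, and parts of it are handled by the
Combes--Thomas estimate. Logarithmic moment bounds for bounded lattice
operators are derived from Green's function estimates in \cite{SS,Li}.
Decay of smooth functions of $H$ is usually deduced from decay of the
resolvent by the Helffer--Sj\"ostrand formula, as in \cite{GK2};
Lemma~\ref{stone} is an elementary substitute for it.

Section~2 states the hypotheses and results. Section~3 discusses their
scope through three examples. The proofs are in Section~4, and the
Appendix treats lower bounds.

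\section{Main results}

Let $\calH$ be $\ell^2(\bbZ^d)$ or $L^2(\bbR^d)$, and let
$H=H^{(\omega)}$ be a random operator on $\calH$ over a probability
space $(\Omega,\mathcal F,\bbP)$ with expectation $\bbE$. We write
$R(z)=(H-z)^{-1}$. For $q\in\bbZ^d$, $\one_q$ denotes multiplication by
the indicator of the cube $\{x:\|x-q\|_\infty<1\}$. The operator $|X|$
is multiplication by $|x|$, and $\||X|\psi\|=\infty$ if $\psi$ is not in
its domain. On the lattice, $e_q$ is the unit vector at $q$.

\begin{ass}\label{ass}\leavevmode
\begin{itemize}
\item[i)] $H$ is measurable and almost surely self-adjoint.
\item[ii)] For $L>1$, $q'\in\bbZ^d$ and $z\in\bbC\setminus\bbR$ we are
given random operators $D_{L,q'}(z)$, defined on the domain of $H$, such
that whenever $\|q-q'\|_\infty>2L$, almost surely
\begin{equation}\label{gre}
 \one_{q'}R(z)\one_q=\one_{q'}D_{L,q'}(z)R(z)\one_q .
\end{equation}
\end{itemize}
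\end{ass}

These are contained in items i) and v) of \cite[Assumptions~2.1]{BFM}.
Items ii)--iv) there, on cores, commutators and domains, will not be
used.

\begin{defi}
Given $\rho:\bbR_+\to\bbR_+$, we call $H^{(\omega)}$
$(\rho,E,L,q)$-regular if
$\|\one_qD_{L,q}(E+\ii\eps)\|\le\rho(L)^{1/2}$ for all $\eps\ne0$.
\end{defi}

Fix a bounded interval $I$ and numbers $L_0>1$, $\alpha>1$, and put
\[
 L_k:=L_0^{\alpha^k},\qquad a:=\alpha(d+2).
\]

\noindent\textbf{Multi-Scale Assumption 1}
\begin{itemize}
\item[(M1)] There are $\nu>0$, $p>a$ and $\rho$ with
$\rho(L_k)\le\exp(-2L_k^\nu)$ such that, for $k\ge1$ and
$\|q-q'\|_\infty>2L_k$, the event
\[
 \Omega_k(q,q'):=\big\{\forall E\in I\ \,\exists q''\in\{q,q'\}:\
 H\text{ is }(\rho,E,L_k,q'')\text{-regular}\big\}
\]
has probability at least $1-L_k^{-p}$.
\end{itemize}

\noindent\textbf{Multi-Scale Assumption 2}
\begin{itemize}
\item[(M2)] There are $m,p>0$ such that, with $\rho(x)=x^{-m}$, for
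$k\ge1$, $E\in I$ and $\|q\|_\infty>2L_k$, the operator $H$ is
$(\rho,E,L_k,q)$-regular with probability at least $1-L_k^{-p}$.
\end{itemize}

\begin{defi}
For a possibly random vector $\psi$ let
\[
 \ces{\psi}:=\frac1T\int_0^T\big\|\,|X|\,\e^{-\ii tH}\psi\big\|^2dt .
\]
The diffusion exponents $\sigma^+_{\rm diff}(\psi)$ and
$\sigma^-_{\rm diff}(\psi)$ are the upper and lower limits, as
$T\to\infty$, of $\log^+\bbE\big(\ces{\psi}\big)/\log T$, where
$\log^+=\max\{\log,0\}$. The diffusion constant is
\[
 D(\psi):=\lim_{\eps\to0}\,\eps^2\,
 \bbE\int_\bbR\big\|\,|X|R(E+\ii\eps)\psi\big\|^2dE .
\]
\end{defi}

\begin{rem}\label{logplus}
In \cite{BFM} the exponents are written with $\log$, and their vanishing
is understood as the upper bound $\sigma^+_{\rm diff}\le0$, which is
what is proved there. Writing $\log^+$ makes this reading explicit. With
$\log$, the equality $\sigma^\pm_{\rm diff}=0$ fails for $\psi=0$, and
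less trivially in Example~2. The Appendix shows that it does hold with
$\log$ on the lattice and for locally compact operators, unless the
second moment vanishes identically.
\end{rem}

In the three theorems, $H$ satisfies Assumptions~\ref{ass}, the function
$f\in C_0^\infty(\bbR)$ is supported in $I$, and $\vp\in\calH$ has
compact support. We do not require $\vp$ to be in the domain of $H$. The
first theorem contains \cite[Theorem~2.1]{BFM}.

\begin{thm}[Vanishing diffusion exponents]\label{main}
Assume {\rm(M1)}. Then there is $C<\infty$ such that for all $T\ge2$
\begin{equation}\label{logbound}
 \bbE\Big(\sup_{|t|\le T}\big\|\,|X|\,\e^{-\ii tH}f(H)\vp\big\|^2\Big)
 \le C(\log T)^{2\alpha/\nu}.
\end{equation}
In particular $\sigma^\pm_{\rm diff}(f(H)\vp)=0$ and $D(f(H)\vp)=0$.
\end{thm}

\begin{rem}\label{alg}
Suppose that in (M1) one only has $\rho(L_k)\le cL_k^{-2n}$ with $n>a$.
Then the left side of \eqref{logbound} is at most $CT^{a/n}$, see
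Remark~\ref{algproof}. This recovers \cite[Remark~2.3]{BFM}.
\end{rem}

The second theorem contains \cite[Theorem~2.2]{BFM}.

\begin{thm}[Dynamical localization]\label{lattice}
Assume {\rm(M1)} and $\calH=\ell^2(\bbZ^d)$. Then
\[
 \bbE\Big(\sup_{T>1}\ces{f(H)\vp}\Big)<\infty .
\]
\end{thm}

The third uses only the fixed-energy estimate.

\begin{thm}[Absence of diffusion]\label{fixed}
Assume {\rm(M2)} with $\mu:=\min\{m,p\}>a$. Then
$\sigma^+_{\rm diff}(f(H)\vp)\le a/\mu<1$ and $D(f(H)\vp)=0$.
\end{thm}

\begin{rem}
In \cite[Theorem~2.3]{BFM}, the bound $\sigma^+_{\rm diff}<1$ is stated
for $\mu>d+3$ and any $\alpha$. The series summed in that proof is
$\sum_kL_k^{a-\mu}$, which converges only for $\mu>a$. Example~3 shows
that a condition linking $\mu$ to $\alpha$ is necessary.
\end{rem}

\section{Applications}

The proofs in Section~4 do not depend on these examples.

\medskip\noindent\textbf{Example 1: Anderson-type models}

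For Schr\"odinger operators, \eqref{gre} is the geometric resolvent
equation. Assumption (M1) is unchanged from \cite{BFM}, so
\eqref{logbound} holds wherever it has been verified. In
\cite[Section~3]{BFM} it is deduced from \cite{DK} for the discrete
Anderson model, and from \cite{KSS} near the band edges of periodic
operators with alloy-type perturbations. In the latter case
$H=-\Delta+V$ with $V$ bounded, so $\one_0\chi_I(H)$ is compact by
Rellich's theorem. The Appendix therefore applies to both models.

\medskip\noindent\textbf{Example 2: An operator with continuous spectrum}

Let $d=1$ and $I=[1,2]$. The substitution $x=h(s):=(1+\e^s)^{-1}$
identifies $L^2(0,1)$ unitarily with $L^2(\bbR,ds)$. Let $H$ be
$-\ii\,d/ds$ on this subspace of $\calH$ and $0$ on its orthogonal
complement. Then $\one_{q'}R(z)\one_q=0$ for $|q-q'|>2$, so \eqref{gre}
and (M1) hold with $D_{L,q'}=0$. Since $h$ and $h'$ are bounded, the
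other assumptions of \cite{BFM} hold too, with the domain of $H$ as the
core. Yet the spectrum in $I$ is absolutely continuous.

For nonzero $f$ and nonzero $\vp\in C_0^\infty(0,1)$, the vector
$\psi=f(H)\vp$ is a nonzero Schwartz function of $s$, and
\[
 0<\int_0^\infty\|X\e^{-\ii tH}\psi\|^2dt
 =\int_\bbR|\psi(s)|^2\int_0^\infty h(s+t)^2\,dt\,ds<\infty .
\]
With $\log$ in place of $\log^+$, both exponents would equal $-1$.

\medskip\noindent\textbf{Example 3: Widely separated scales}

For an integer $\ell\ge1$, let $J_1,J_2,J_3$ be the spin-$\ell$ matrices
on the span of $e_{-\ell},\dots,e_\ell$ in $\ell^2(\bbZ)$, with $J_3=X$.
Extend $H_\ell:=J_1/\ell$ by zero and put $H_0:=0$. Both $H_\ell$ and
$[H_\ell,X]$ have norm at most $1$. Choose $c>0$ with
$c\sum_{j\ge k}L_j^{-p}\le L_k^{-p}$ for all $k$. Let $H=H_\ell$, where
$\ell=\lfloor L_{j+1}\rfloor$ is selected with probability $cL_j^{-p}$,
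$j\ge1$, and $\ell=0$ otherwise.

Equation \eqref{gre} holds with $D_{L,q'}=0$ for $|q'|>\ell$ and
$D_{L,q'}=1$ otherwise. A site $|q|>2L_k$ can then be irregular only if
$j\ge k$. Hence (M2) holds for all $m$ and $I$. Take $\vp=e_0$ and $f=1$
on $[-1,1]$. The evolution rotates $J_3$ about the first axis, so
\[
 \|X\e^{-\ii tH_\ell}e_0\|^2=\tfrac12\ell(\ell+1)\sin^2(t/\ell).
\]
The times $T=\pi\lfloor L_{j+1}\rfloor$ give
$\sigma^+_{\rm diff}\ge2-p/\alpha$. This is at least $1$ when
$\alpha\ge p$, however large $m$ and $p$ are.

\section{Proof of the main results}

Lemma~\ref{stone} bounds the error in Stone's formula at a fixed $\eps$.
Theorem~\ref{main} follows by taking norms under the integral in that
formula. The other two theorems follow by applying Plancherel's theorem
to it. Constants $C$ may depend on $d$, $f$, $\vp$ and the parameters in
(M1) or (M2), but never on $\omega$, $t$, $T$, $\eps$, $k$, $K$ or $q'$.

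\begin{lem}\label{stone}
Let $H$ be any self-adjoint operator and $f\in C_0^\infty(\bbR)$. For
$\eps>0$ put
\begin{equation}\label{U}
 U_\eps(t):=\frac1{2\pi\ii}\int_\bbR\e^{-\ii tE}f(E)
 \big[R(E+\ii\eps)-R(E-\ii\eps)\big]\,dE .
\end{equation}
Then $\|\e^{-\ii tH}f(H)-U_\eps(t)\|\le C\eps(1+|t|)$, where $C$ depends
only on $f$.
\end{lem}

\begin{proof}
Write $f(E)=\int\hat f(s)\e^{\ii sE}ds$, with $\hat f$ a Schwartz
function. By the spectral theorem and the Fourier transform of the
Poisson kernel, $U_\eps(t)=u(H)$ with
\begin{equation}\label{fourier}
 u(\lambda)=\frac1\pi\int_\bbR
 \frac{\eps\,\e^{-\ii tE}f(E)}{(\lambda-E)^2+\eps^2}\,dE
 =\int_\bbR\hat f(s)\,\e^{-\eps|s-t|}\,\e^{\ii(s-t)\lambda}\,ds .
\end{equation}
For $\eps=0$ the last integral equals $\e^{-\ii t\lambda}f(\lambda)$.
Now use $0\le1-\e^{-\eps|s-t|}\le\eps(|s|+|t|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
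Splitting $\vp$ into finitely many pieces, we may assume that
$\vp=\one_q\vp$ for some $q$. Put $\psi_t:=\e^{-\ii tH}f(H)\vp$ and
$\delta_k:=\exp(-L_k^\nu)$. Note that $\|\psi_t\|\le C$.

\smallskip\noindent\emph{One cube.}
Let $\|q-q'\|_\infty>2L_k$ and $z=E\pm\ii\eps$. If $H$ is
$(\rho,E,L_k,q')$-regular, apply \eqref{gre} to $\one_{q'}R(z)\one_q$.
If $H$ is $(\rho,E,L_k,q)$-regular, apply it to the adjoint
$\one_qR(\bar z)\one_{q'}$. In either case
\begin{equation}\label{res}
 \|\one_{q'}R(z)\one_q\|
 \le\delta_k\max\big\{\|R(z)\one_q\|,\|R(\bar z)\one_{q'}\|\big\}
 \le\delta_k/\eps .
\end{equation}
Almost surely on $\Omega_k(q,q')$, this holds for all $E\in I$ and
$\eps>0$; by continuity in $z$, one null set suffices. Inserting
\eqref{res} into \eqref{U} and using Lemma~\ref{stone}, we obtain on
this event
\[
 \sup_{|t|\le T}\|\one_{q'}\psi_t\|\le C(\eps T+\delta_k/\eps).
\]
Choose $\eps=(\delta_k/T)^{1/2}$. The complementary event has
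probability at most $L_k^{-p}$, so
\begin{equation}\label{cube}
 \bbE\sup_{|t|\le T}\|\one_{q'}\psi_t\|^2\le C(T\delta_k+L_k^{-p}).
\end{equation}

\noindent\emph{Sum over cubes.}
The shell
$S_k:=\{q'\in\bbZ^d:2L_k<\|q'\|_\infty-\|q\|_\infty\le2L_{k+1}\}$ has at
most $CL_k^{\alpha d}$ points, and $|x|^2\le CL_k^{2\alpha}$ on their
cubes. The cubes of the shells with $k\ge K$ cover everything outside a
ball of radius $CL_K$. Hence, for every $K\ge1$,
\begin{equation}\label{shell}
 \big\|\,|X|\psi_t\big\|^2\le CL_K^2
 +C\sum_{k\ge K}L_k^{2\alpha}\sum_{q'\in S_k}\|\one_{q'}\psi_t\|^2 .
\end{equation}
Together with \eqref{cube} this gives
\begin{equation}\label{sum}
 \bbE\sup_{|t|\le T}\big\|\,|X|\psi_t\big\|^2
 \le CL_K^2+C\sum_{k\ge K}L_k^{a}\,(T\delta_k+L_k^{-p}).
\end{equation}
Let $K\ge1$ be the least index with $L_K^\nu\ge2\log T$. Then
$T\delta_k\le\exp(-L_k^\nu/2)$ for $k\ge K$. As $p>a$, the series is
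bounded uniformly in $T$. By minimality,
$L_K\le\max\{L_1,(2\log T)^{\alpha/\nu}\}$. This proves
\eqref{logbound}, and hence $\sigma^\pm_{\rm diff}=0$.

Finally, Plancherel's theorem gives
\begin{equation}\label{abel}
 \eps^2\int_\bbR\big\|\,|X|R(E\pm\ii\eps)\psi_0\big\|^2dE
 =2\pi\eps^2\int_0^\infty\e^{-2\eps t}\big\|\,|X|\psi_{\pm t}\big\|^2dt,
\end{equation}
first with $|X|$ truncated and then by monotone convergence. By
\eqref{logbound}, the expectation of \eqref{abel} is
$O(\eps|\log\eps|^{2\alpha/\nu})$ as $\eps\downarrow0$. Thus
$D(\psi_0)=0$.
\end{proof}

The proof of the main theorem is now complete. We keep its notation, and
the reduction to $\vp=\one_q\vp$, for the remaining statements.

\begin{rem}\label{algproof}
Since $L_{k+1}/L_k\ge L_0^{\alpha-1}>1$, for every $b>0$ we have
\begin{equation}\label{geom}
 \sum_{k\ge K}L_k^{-b}\le C_bL_K^{-b}.
\end{equation}
In the setting of Remark~\ref{alg}, \eqref{sum} holds with
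$\delta_k=c^{1/2}L_k^{-n}$. Let $K\ge1$ be least with $L_K^n\ge T$. Then
\eqref{sum} is at most $C(T^{2\alpha/n}+TL_K^{a-n}+1)\le CT^{a/n}$.
\end{rem}

The next two proofs use Plancherel's theorem for \eqref{U}:
\begin{equation}\label{planch}
 \int_\bbR\|\one_{q'}U_\eps(t)\vp\|^2dt
 \le C\sum_\pm\int_I\|\one_{q'}R(E\pm\ii\eps)\one_q\|^2dE .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{lattice}]
On the lattice $\|R(z)\one_x\|=\|R(z)e_x\|$, and the spectral theorem
gives $\int_\bbR\|R(E\pm\ii\eps)e_x\|^2dE=\pi/\eps$. Let $q'\in S_k$. By
the first inequality in \eqref{res}, the right side of \eqref{planch} is
at most $C\delta_k^2/\eps$ on $\Omega_k(q,q')$. On this event,
Lemma~\ref{stone} with $\eps=\delta_k/T$ gives, for every $T>1$,
\[
 \frac1T\int_0^T\|\one_{q'}\psi_t\|^2dt
 \le C\Big((\eps T)^2+\frac{\delta_k^2}{\eps T}\Big)\le C\delta_k .
\]
Now \eqref{shell} with $K=1$ yields
\[
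 \bbE\sup_{T>1}\ces{\psi_0}
 \le C+C\sum_{k\ge1}L_k^a(\delta_k+L_k^{-p})<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed}]
Let $q'\in S_k$ and $E\in I$. By \eqref{gre} and (M2),
\[
 \bbE\|\one_{q'}R(E\pm\ii\eps)\one_q\|^2\le(L_k^{-m}+L_k^{-p})\eps^{-2}.
\]
So the expectation of \eqref{planch} is at most $CL_k^{-\mu}\eps^{-2}$.

Fix an integer $N$ such that $\theta:=N/(N+1)$ satisfies $\theta\mu>a$,
and put $U_0(t):=\e^{-\ii tH}f(H)$. For $T\ge1$ and $|t|\le T$, formula
\eqref{fourier} gives
\[
 \Big\|\sum_{j=0}^N(-1)^j\binom NjU_{j\eps}(t)\Big\|
 \le\int_\bbR|\hat f(s)|\big(1-\e^{-\eps|s-t|}\big)^Nds\le C(\eps T)^N .
\]
We bound the terms with $j\ge1$ by \eqref{planch} and choose $\eps$ so
that $(\eps T)^{2N+2}=TL_k^{-\mu}$. This gives
\[
 \bbE\,\frac1T\int_{-T}^T\|\one_{q'}\psi_t\|^2dt
 \le C\Big((\eps T)^{2N}+\frac{TL_k^{-\mu}}{(\eps T)^2}\Big)
 =2C\,(TL_k^{-\mu})^\theta .
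\]
Let $K\ge1$ be least with $L_K^\mu\ge T$. By \eqref{shell} and
\eqref{geom},
\[
 \bbE\,\frac1T\int_{-T}^T\big\|\,|X|\psi_t\big\|^2dt
 \le CT^{2\alpha/\mu}+CT^\theta L_K^{a-\theta\mu}\le CT^{a/\mu}.
\]
Hence $\sigma^+_{\rm diff}\le a/\mu$. Integration by parts shows that
the expectation of \eqref{abel} is $O(\eps^{1-a/\mu})$, so
$D(\psi_0)=0$.
\end{proof}

\appendix
\section{Appendix}

We prove the lower bound announced in Remark~\ref{logplus}. Where it
applies, Theorem~\ref{main} holds with $\log$ in place of $\log^+$.

\begin{prop}
Let $H$ satisfy Assumption~\ref{ass}.{\rm i)}, and let $f,\vp$ be as in
Section~2. Suppose that $\calH=\ell^2(\bbZ^d)$, or that
$\one_0\chi_I(H)$ is almost surely compact. Then
$M(T):=\bbE\big(\ces{f(H)\vp}\big)$ either vanishes identically or
satisfies $\liminf_{T\to\infty}M(T)>0$.
\end{prop}

\begin{proof}
Put $\psi=f(H)\vp$ and $\psi_t=\e^{-\ii tH}\psi$. Fix $\omega$ such that
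$|X|\psi_t$ does not vanish for all $t$; in particular $\psi\ne0$. By
Fatou's lemma it suffices to show that $\liminf_T\ces{\psi}>0$.

In the continuum, let $B_r$ be the indicator of $\{|x|<r\}$, $r<1$. As
$r\to0$, $B_r\to0$ strongly. By compactness,
$B_r\chi_I(H)=B_r\one_0\chi_I(H)\to0$ in norm. Choose $r$ with
$\|B_r\chi_I(H)\|^2\le1/2$. Since $\psi_t=\chi_I(H)\psi_t$, we get
$\||X|\psi_t\|^2\ge r^2\|\psi\|^2/2$ for all $t$.

On the lattice,
$\||X|\psi_t\|^2\ge\|\psi\|^2-|\la e_0,\psi_t\ra|^2$. If $e_0$ is an
eigenvector of $H$, the right side is constant in $t$. It is positive,
since otherwise every $\psi_t$ would be a multiple of $e_0$.

If $e_0$ is not an eigenvector, let $P_E:=\chi_{\{E\}}(H)$, so that
$\kappa:=\max_E\|P_Ee_0\|^2<1$. Wiener's theorem states that for a
finite complex measure $\gamma$ on $\bbR$, the mean of
$|\int\e^{-\ii tE}d\gamma(E)|^2$ over $[0,T]$ tends to
$\sum_E|\gamma(\{E\})|^2$. Therefore the mean of
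$|\la e_0,\psi_t\ra|^2$ tends to
$\sum_E|\la P_Ee_0,P_E\psi\ra|^2\le\kappa\|\psi\|^2$, and
$\liminf_T\ces{\psi}\ge(1-\kappa)\|\psi\|^2>0$.
\end{proof}

\end{document}
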